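\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[A Short Proof of Bridy's Theorem]{A Short Proof of Bridy's Theorem on
Zeta Functions of Dynamically Affine Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridy decided which dynamically affine maps of the projective line in
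characteristic $p$ have a transcendental Artin-Mazur zeta function. We reprove
his result by one elementary argument that covers every family of maps and every
prime. It uses only the leading term of the periodic point count and the
ultrametric inequality for inseparable degrees.
\end{abstract}

\subjclass[2020]{Primary 37P05; Secondary 11G20, 11B37}
\keywords{Arithmetic dynamics, zeta functions, inseparable degree, linear recurrences}

\maketitle

\section{The Zeta Function of a Rational Map}

Fix an algebraically closed field $k$ of characteristic $p>0$. For $f\in k(x)$ of
degree at least $2$, write $\Per_n(f)$ for the finite set of points of $\P^1(k)$
fixed by the $n$th iterate $f^n$. Following Artin and Mazur \cite{AM}, put
\[
\zeta_f(t)=\exp\left(\sum_{n\geq 1}\#\Per_n(f)\frac{t^n}{n}\right).
\]

\begin{question}
When is $\zeta_f$ rational, or at least algebraic?
\end{question}

Extending his work in \cite{BridyActa}, Bridy \cite{Bridy} settled this for the
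five families of dynamically affine maps, which we recall in
Section~\ref{sec: affine}. An inseparable $f$ has $\#\Per_n(f)=(\deg f)^n+1$, and
hence a rational zeta function. For separable maps his answer is as follows.

\begin{thm}[Bridy]\label{thm: main}
The zeta function of a separable power map, Chebyshev polynomial, or Latt\`es map
over $k$ is transcendental over $\Q(t)$.
\end{thm}

\begin{thm}[Bridy]\label{thm: main2}
The zeta function of a separable additive or subadditive polynomial $f\in k[x]$
is transcendental over $\Q(t)$ when $f'(0)$ is algebraic over $\F_p$, and is
rational otherwise.
\end{thm}

Our aim is a simpler proof of these theorems. Each map in question is the quotient
of an affine map $g\mapsto\sigma(g)+h$ of an algebraic group by a finite group
$\Gamma$ of automorphisms. The difficulty lies in the inseparable degrees of the
endomorphisms $\sigma^n-\gamma$ for $\gamma\in\Gamma$.

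Bridy evaluates these degrees by lifting the exponent in number fields, quaternion
orders, and twisted polynomial rings, with extra cases for $p=2,3$. He then reduces
modulo an auxiliary prime and applies the theorems of Christol and Cobham on
automatic sequences. Byszewski, Cornelissen, and Houben \cite{BCH} gave a second
proof, without automata. They decompose the zeta function along a filtration of
$\Gamma$, prove that certain auxiliary zeta functions are rational, produce
singularities by Mahler's method, and exclude cancellation by checking a dominant
root condition. Their method also yields a natural boundary, a stronger conclusion
that we do not pursue.

We never evaluate the inseparable degrees, and we use neither automata nor complex
analysis. The model for the argument is the sequence $|n|_p$ of $p$-adic absolute
values. For fixed $r$ and large $j$, the $r$ terms after the index $p^j$ are
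$|1|_p,\dots,|r|_p$, while the term at $p^j$ keeps changing with $j$. So no rule
with constant coefficients can express each term through the next $r$. The leading
term of $\#\Per_n(f)/(\deg\sigma)^n$ behaves in the same way, and an algebraic zeta
function would supply just such a rule.

\begin{rem}
The closest earlier argument is that of Byszewski and Cornelissen
\cite[\S\S 3--4]{BC} for abelian varieties, and the idea of playing a recurrence
against the $p$-adic variation of the counts comes from there. They use a recurrence
with polynomial coefficients and an exact formula for the counts. That approach is
extended to all algebraic groups in \cite{BCHbook}, in a framework that does not
include every quotient by $\Gamma$. A general theory of perturbations by sequences
such as $|n|_p$, resting on the Subspace Theorem, is given in \cite{BHN}. The saving
in the present proof comes from keeping only the leading term of both the count and
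the recurrence, after which continuity can replace the exact formula.
\end{rem}

\begin{rem}
Our three lemmas are known. Lemma~\ref{lem: count} is the one-dimensional case of
\cite[Lem 2.4]{Bridy}, and we reprove it by the usual orbit count.
Lemma~\ref{lem: End} consists of textbook facts; the use of the inseparable degree
as a valuation appears case by case in \cite{Bridy} and as Hypothesis (H2) in
\cite{BCH}. Lemma~\ref{lem: recurrence} is the classical proof that an algebraic
series satisfies a linear differential equation \cite[Thm 2.1]{Stanley}, followed by
the passage to a limiting recurrence that goes back to Poincar\'e.
\end{rem}

Section~\ref{sec: affine} counts periodic points, and Section~\ref{sec: End} extracts
the leading term of the count. Section~\ref{sec: series} supplies the recurrence.
The two theorems are proved in Sections~\ref{sec: proof1} and~\ref{sec: proof2}.

\section{Dynamically Affine Maps}\label{sec: affine}

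We use the definitions of \cite{Bridy}, which follow \cite[\S 6.8]{ADS}. Throughout,
$G$ is $\G_m$, $\G_a$, or an elliptic curve over $k$, with group law written
additively. In each case a nonzero endomorphism of $G$ is surjective and has finite
kernel.

\begin{defin}
Let $\Gamma\subseteq\Aut(G)$ be a finite subgroup. Identify $G/\Gamma$ with a dense
open set $U\subseteq\P^1$, and let $\pi:G\to U$ be the quotient map, whose fibers are
the $\Gamma$-orbits. A map $f\in k(x)$ is \emph{dynamically affine} if, for some such
data,
\begin{equation}\label{eqn: semiconjugacy}
f\circ\pi=\pi\circ\psi,\qquad \psi(g)=\sigma(g)+h,
\end{equation}
where $h\in G$ and $\sigma\in\End(G)$ has degree $D\geq 2$.
\end{defin}

Power maps and Chebyshev polynomials arise from $G=\G_m$, with $\Gamma$ of order $1$
and $2$ respectively. Latt\`es maps are the maps that arise from elliptic curves.
For $G=\G_a$, the group $\Gamma$ consists of the $d$th roots of unity for some $d$
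prime to $p$, and one takes $U=\A^1$ and $\pi(x)=x^d$. The polynomial $f$ is then
called additive if $d=1$ and subadditive if $d>1$.

Comparing degrees shows that
\begin{equation}\label{eqn: nonzero}
\sigma^n-\gamma\neq 0\qquad\text{for all $n\geq 1$ and $\gamma\in\Gamma$.}
\end{equation}

\begin{lem}\label{lem: count}
For every $n\geq 1$,
\[
\#\Per_n(f)=\#(\Per_n(f)\setminus U)
+\frac{1}{\#\Gamma}\sum_{\gamma\in\Gamma}\#\ker(\sigma^n-\gamma).
\]
\end{lem}

\begin{proof}
We count the pairs $(g,\gamma)\in G\times\Gamma$ with $\psi^n(g)=\gamma(g)$ in two
ways. For fixed $\gamma$, the condition reads $(\sigma^n-\gamma)(g)=-\psi^n(0)$. This
has $\#\ker(\sigma^n-\gamma)$ solutions, because $\sigma^n-\gamma$ is surjective by
\eqref{eqn: nonzero}.

For fixed $g$, a suitable $\gamma$ exists exactly when $f^n$ fixes $\pi(g)$, by
\eqref{eqn: semiconjugacy}. The suitable $\gamma$ then form a coset of the stabilizer
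of $g$. Summing over the orbit of $g$, we find that each point of $\Per_n(f)\cap U$
accounts for exactly $\#\Gamma$ pairs.
\end{proof}

\section{Endomorphisms of $\G_m$, $\G_a$, and Elliptic Curves}\label{sec: End}

For nonzero $\alpha\in\End(G)$, let $\deg_i\alpha$ be its inseparable degree, which is
a power of $p$. Put
\[
\|\alpha\|=1/\deg_i\alpha,\qquad \|0\|=0.
\]
Define $\lambda(\alpha)\in k$ by $\alpha^*\omega=\lambda(\alpha)\omega$, where
$\omega$ is a nonzero invariant differential on $G$.

\begin{lem}\label{lem: End}
Let $\alpha,\beta\in\End(G)$ and $\gamma\in\Aut(G)$.
\begin{enumerate}[\upshape(a)]
\item If $\alpha\neq 0$, then $\#\ker\alpha=\|\alpha\|\deg\alpha$.
\item We have $\|\alpha\beta\|=\|\alpha\|\,\|\beta\|$. If $\|\beta\|<\|\alpha\|$, then
$\|\alpha+\beta\|=\|\alpha\|$.
\item The map $\lambda:\End(G)\to k$ is a ring homomorphism with kernel
$\{\alpha:\|\alpha\|\leq 1/p\}$. Its image is finite unless $G=\G_a$.
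\item If $\deg\alpha\geq 2$, then
$|\deg(\alpha-\gamma)-\deg\alpha|\leq 1+2\sqrt{\deg\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Inseparable degrees multiply under composition. For (b) it is therefore enough to
check the ultrametric inequality $\|\alpha+\beta\|\leq\max(\|\alpha\|,\|\beta\|)$,
since this can also be applied to $\alpha=(\alpha+\beta)+(-\beta)$.

If $G=\G_m$, then $\End(G)=\Z$, where $a$ acts by $x\mapsto x^a$. For $a\neq0$ this map
has degree $|a|$, and its kernel has $|a|\,|a|_p$ elements. Moreover $\|a\|=|a|_p$,
$\lambda(a)=a\bmod p$, and $\gamma=\pm1$. All four claims follow.

If $G=\G_a$, a nonzero endomorphism has the form $\alpha(x)=\sum_{i=r}^s a_ix^{p^i}$
with $a_ra_s\neq0$. It has degree $p^s$ and has $p^{s-r}$ distinct roots. Moreover
$\|\alpha\|=p^{-r}$, $\lambda(\alpha)=\alpha'(0)$, and $\gamma$ is linear. Again all
four claims follow.

If $G$ is an elliptic curve, (a) is \cite[Thm III.4.10(a)]{AEC}. For $q$ a power of
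$p$, we have $\|\alpha\|\leq 1/q$ exactly when $\alpha$ factors as
$\alpha_1\circ\phi_q$, where $\phi_q:G\to G^{(q)}$ is the Frobenius map
\cite[Cor II.2.12]{AEC}. The identity
$\alpha_1\circ\phi_q+\beta_1\circ\phi_q=(\alpha_1+\beta_1)\circ\phi_q$ now gives the
ultrametric inequality. The first sentence of (c) is \cite[Cor III.5.6]{AEC}. The
second holds because $\End(G)$ is a finitely generated abelian group
\cite[Cor III.7.5]{AEC} and its image in $k$ is killed by $p$. Finally, $\deg$ is a
positive definite quadratic form \cite[Cor III.6.3]{AEC} and $\deg\gamma=1$, so (d)
follows from the Cauchy-Schwarz inequality.
\end{proof}

For $n\geq 0$, define
\[
w_n=\frac{1}{\#\Gamma}\sum_{\gamma\in\Gamma}\|\sigma^n-\gamma\|\in[0,1].
\]
Parts (a) and (d) give $\#\ker(\sigma^n-\gamma)=D^n\|\sigma^n-\gamma\|+O(D^{n/2})$.
Since $\P^1\setminus U$ is finite, Lemma~\ref{lem: count} yields
\begin{equation}\label{eqn: leading term}
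\frac{\#\Per_n(f)}{D^n}-w_n\longrightarrow 0\qquad\text{as }n\to\infty.
\end{equation}

\section{Background from Algebraic Power Series}\label{sec: series}

Algebraicity enters the proof only through the next lemma.

\begin{lem}\label{lem: recurrence}
Let $(u_n)_{n\geq1}$ be a bounded sequence of complex numbers, and suppose that
$Z=\exp\left(\sum_{n\geq1}u_nt^n/n\right)$ is algebraic over $\C(t)$. Then there are
$r\geq0$ and $c_1,\dots,c_r\in\C$ such that
\[
u_n+c_1u_{n+1}+\dots+c_ru_{n+r}\longrightarrow0\qquad\text{as }n\to\infty.
\]
\end{lem}

\begin{proof}
Let $\theta=t\,\frac{d}{dt}$ and $L=\C(t,Z)\subseteq\C((t))$. If $P(t,Y)$ is the
minimal polynomial of $Z$, then $\theta Z=-tP_t(t,Z)/P_Y(t,Z)$, so
$\theta L\subseteq L$. Hence $L$ contains all the series
\[
F_s=\theta^s(\theta Z/Z)=\sum_{n\geq1}n^su_nt^n,\qquad s\geq0.
\]
As $L$ has finite dimension over $\C(t)$, there is a relation
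$Q_0F_0+\dots+Q_eF_e=0$ with $Q_s\in\C[t]$ and $Q_e$ monic. Write
$Q_e=t^r+c_1t^{r-1}+\dots+c_r$. Because $(u_n)$ is bounded, the coefficient of
$t^{n+r}$ in this relation gives
\[
n^e(u_n+c_1u_{n+1}+\dots+c_ru_{n+r})+O(n^{e-1})=0.
\]
Now divide by $n^e$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof1}

The following proposition gives the transcendence statements of both theorems.

\begin{prop}\label{prop: key}
Let $f$ be dynamically affine. If $\lambda(\sigma)$ is a root of unity, then
$\zeta_f$ is transcendental over $\C(t)$.
\end{prop}

\begin{proof}
Choose $m\geq 1$ with $\lambda(\sigma)^m=1$. For $j\geq0$, put $m_j=mp^j$ and
$\varepsilon_j=\|\sigma^{m_j}-1\|$. With $\tau=\sigma^{m_j}$ we have
\[
\sigma^{m_{j+1}}-1=(\tau-1)(1+\tau+\dots+\tau^{p-1}),
\]
and $\lambda$ sends the last factor to $p=0$. So \eqref{eqn: nonzero} and
Lemma~\ref{lem: End}(b),(c) give
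\begin{equation}\label{eqn: epsilon}
0<\varepsilon_{j+1}\leq\varepsilon_j/p.
\end{equation}
(A similar estimate occurs in the proof of \cite[Lem 2.1]{BC}.)

Fix $n\geq0$ and $\gamma\in\Gamma$, and write
\[
\sigma^{n+m_j}-\gamma=(\sigma^n-\gamma)+\sigma^n(\sigma^{m_j}-1).
\]
Here $\|\sigma^n(\sigma^{m_j}-1)\|\leq\varepsilon_j\to0$. If $(n,\gamma)\neq(0,1)$,
then $\sigma^n-\gamma\neq0$, so Lemma~\ref{lem: End}(b) shows that
$\|\sigma^{n+m_j}-\gamma\|=\|\sigma^n-\gamma\|$ for all large $j$. If
$(n,\gamma)=(0,1)$, these two quantities are $\varepsilon_j$ and $0$. Averaging over
$\gamma$, we find that for each fixed $n$ and all sufficiently large $j$,
\begin{equation}\label{eqn: shift}
w_{n+m_j}=
\begin{cases}
w_n & \text{if } n\geq1,\\
w_0+\varepsilon_j/\#\Gamma & \text{if } n=0.
\end{cases}
\end{equation}

Suppose now that $\zeta_f(t)$ is algebraic, so that $\zeta_f(t/D)$ is too. By
\eqref{eqn: leading term}, the sequence $u_n=\#\Per_n(f)/D^n$ is bounded and
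$u_n-w_n\to0$. Lemma~\ref{lem: recurrence} therefore provides constants
$c_1,\dots,c_r$ for which the sequence
\[
R_n=w_n+c_1w_{n+1}+\dots+c_rw_{n+r},\qquad n\geq 0,
\]
tends to $0$. For fixed $n\geq1$, applying \eqref{eqn: shift} to the indices
$n,\dots,n+r$ gives $R_n=R_{n+m_j}$ for all large $j$. Letting $j\to\infty$, we
conclude that $R_n=0$ for every $n\geq1$. Applying \eqref{eqn: shift} to the indices
$0,\dots,r$ then gives
\[
0=R_{m_j}=R_0+\varepsilon_j/\#\Gamma
\]
for all large $j$. Thus $\varepsilon_j$ is eventually constant, contrary to
\eqref{eqn: epsilon}.
\end{proof}

Taking inseparable degrees in \eqref{eqn: semiconjugacy} shows that
$\deg_if=\deg_i\psi=\deg_i\sigma$. By Lemma~\ref{lem: End}(c),
\begin{equation}\label{eqn: separable}
\lambda(\sigma)\neq0\qquad\text{whenever $f$ is separable.}
\end{equation}
For the maps of Theorem~\ref{thm: main}, the group $G$ is $\G_m$ or an elliptic curve,
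so $\lambda$ has finite image. The nonzero element $\lambda(\sigma)$ of $k$ then has
only finitely many distinct powers, and so is a root of unity.
Proposition~\ref{prop: key} completes the proof. \qed

\section{Proof of Theorem \ref{thm: main2}}\label{sec: proof2}

Now $G=\G_a$ and $\pi(x)=x^d$ with $p\nmid d$. Put $a=\lambda(\sigma)=\sigma'(0)$,
which is nonzero by \eqref{eqn: separable}. Equation \eqref{eqn: semiconjugacy}
becomes
\[
f(x^d)=(h+ax+\text{higher terms})^d.
\]
We claim that $f'(0)=a^d$. This is clear for $d=1$. For $d>1$, the coefficient of $x$
gives $dah^{d-1}=0$, so $h=0$, and the coefficient of $x^d$ then gives the claim.

If $f'(0)$ is algebraic over $\F_p$, then $a$ is a nonzero element of a finite field.
It is thus a root of unity, and $\zeta_f$ is transcendental by
Proposition~\ref{prop: key}.

Otherwise $a$ is transcendental over $\F_p$. Each $\gamma\in\Gamma$ is a root of
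unity, so $\lambda(\sigma^n-\gamma)=a^n-\gamma\neq0$ for $n\geq1$. Hence the polynomial
$\sigma^n-\gamma$, of degree $D^n$, has $D^n$ distinct roots. The only point outside
$U$ is the fixed point $\infty$, so Lemma~\ref{lem: count} gives $\#\Per_n(f)=1+D^n$.
Therefore $\zeta_f(t)=(1-t)^{-1}(1-Dt)^{-1}$, which is rational. \qed

\end{document}
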